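# Fock–Goncharov Coordinates with Optimal Rotation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gilles constructed, for every semisimple group, cluster coordinates on triples of flags together with mutation sequences that rotate a triangle and flip a diagonal. Outside type $A_n$, that rotation mutates every interior vertex. We determine the least number of vertices that a rotation must mutate, over all seeds of the Goncharov–Shen cluster structure, and we construct coordinates attaining it. In particular, types $D_5$ and $E_6$ have coordinates which the rotation merely permutes, and these are the only simple types besides $A_n$ that do. We also bound the length of every flip from below, which shows that the Fock–Goncharov flip for $\mathrm{SL}_n$ is shortest possible.

## 1. Introduction

### 1.1. The rotation and the flip

Fock and Goncharov [FG1] build coordinates on moduli spaces of $G$-local systems from an ideal triangulation of a surface. Each triangle carries a quiver, whose vertices are coordinates on the space $\mathrm{Conf}_3=\mathrm{Conf}_3^*(G/N_+)$ of triples of pairwise opposite decorated flags. Charts are related by the **rotation** of a triangle and the **flip** of a diagonal.

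The main theorem of Gilles [Gi] provides, for every semisimple $G$, a **Fock–Goncharov coordinate structure** $(Q,\mu_{\rm rot},\mu_{\rm flip},\mathcal M)$. This consists of:

- a quiver $Q$ drawn in a triangle, whose frozen vertices form a **half-Dynkin** quiver (an oriented Dynkin diagram with arrows of half weight) on each side;
- a birational map $\mathcal M$ from $\mathrm{Conf}_3$ to the seed torus of $Q$;
- mutation sequences $\mu_{\rm rot}$ and $\mu_{\rm flip}$ realizing the two operations, up to renaming vertices.

For $\mathrm{SL}_n$ the quiver is a triangular grid and $\mu_{\rm rot}$ is empty. In the other simple types, the $\mu_{\rm rot}$ of [Gi] mutates all $r(h/2-1)$ interior vertices, where $r$ is the rank and $h$ the Coxeter number. A chart then depends on the choice of a corner in every triangle. We ask how much of this is forced by $G$, and how much is due to the choice of seed.

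### 1.2. Results

Goncharov and Shen [GS2] showed that the seeds attached to the reduced words of the longest element $w_0$ lie in one mutation class. Call every seed of this class **standard**. For simple $G$ put

$$
\nu(G)=\begin{cases}
0 & \text{in types } A_n \text{ and } E_6,\\
(n-3)(n-5) & \text{in type } D_n,\ n\ge5 \text{ odd},\\
r(h/2-1) & \text{in all other types.}
\end{cases}
$$

For semisimple $G$, let $\nu(G)$ be the sum over the simple factors.

**Theorem 1.1.** *Let $G$ be split semisimple, and either simply connected or centerless.*

*(a) There is a Fock–Goncharov coordinate structure, with a standard seed, in which $\mu_{\rm rot}$ mutates only $\nu(G)$ distinct vertices.*

*(b) For every standard seed, any mutation sequence realizing the rotation mutates at least $\nu(G)$ distinct vertices.*

Thus the count drops from $30$ to $0$ for $E_6$, from $15$ to $0$ for $D_5$, and from $35$ to $8$ for $D_7$.

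**Corollary 1.2.** *There is a standard seed whose coordinates are permuted by the rotation if and only if every simple factor of $G$ has type $A_n$, $D_5$ or $E_6$.*

For these groups we obtain charts that need no choice of corners. An orientation-preserving symmetry of the triangulation acts on such a chart by a permutation of coordinates.

Our second result concerns the flip. Let $G$ be simple, and write the sum of the positive coroots as $2\rho^\vee=\sum m_i\alpha_i^\vee$. Let $d_i\in\{1,2,3\}$ be the squared length of $\alpha_i^\vee$ divided by that of a shortest coroot. These are the vertex weights of the quiver. The number $\kappa(G)=\sum d_im_i$ is the Dynkin index of the principal $\mathrm{SL}_2$.

**Theorem 1.3.** *Put arbitrary standard seeds on the four triangles involved in a flip. Every mutation sequence realizing the flip has length at least $\kappa(G)$, where a mutation at a vertex of weight $d$ is counted $d$ times.*

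In simply laced types all weights are $1$ and $\kappa(G)=rh(h+1)/6$. For $\mathrm{SL}_n$ this is $\binom{n+1}{3}$, the length of the sequence in [FG1], so that sequence is shortest possible. The core of the flip in [Gi] has $rh(h-1)/2$ mutations, less than three times $rh(h+1)/6$.

**Remark.** Both lower bounds concern the standard mutation class. We do not determine the least *length* of $\mu_{\rm rot}$ when $\nu(G)>0$, nor that of $\mu_{\rm flip}$ outside type $A_n$.

### 1.3. Historical context

- After [FG1], coordinates with rotations and flips were found by Zickert [Zi] in rank two and by Le [Le] for the classical groups.
- Goncharov and Shen [GS2] treated all groups and all reduced words. Gilles [Gi] gave uniform closed formulas using powers of a Coxeter element. When $w_0=-1$, Theorem 1.1 follows at once from the computation of the Donaldson–Thomas transformation in [GS2]. Its new content is in types $E_6$ and $D_n$ with $n$ odd.
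- Rotationally symmetric clusters in type $A$ are studied in [PTZ] and [CGHW]. Fixed points of cluster symmetries, as opposed to fixed seeds, are studied in [Is] and [Mi]. We know of no earlier rotation-invariant seed on $\mathrm{Conf}_3$ outside type $A$.

We borrow several ideas. Our basic move is the reduction step of Deligne and Lusztig [DL], applied at three corners at once. For $E_6$ it ends at a cube root of the full twist, of the kind studied by Broué and Michel [BM]. The result can be pictured as a weave [CZ] with threefold symmetry, and we use braid varieties [CGGLSS] to show that it gives a cluster. Optimality rests on the $g$-pairs of Cao and Li [CL].

Theorem 1.3 adapts the volume argument of Sleator, Tarjan and Thurston [STT], using the relation between mutations and the dilogarithm from [FG2] and [GK]. The factor $\binom{n+1}{3}$ appears as a ratio of volumes in [GTZ].

## 2. Ingredients

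We work over $\mathbb C$. Except in Section 6, $G$ is simple and simply connected.

### 2.1. Weyl groups and flags

Fix $B_+=HN_+$, the Weyl group $W$, root subgroups $x_{\pm i}(t)$, and the usual lifts $\overline w$. Write $w^*=w_0ww_0$. A product in $W$ is **reduced** if the lengths of its factors add.

A **flag** is a point of $G/B_+$. Put $F_+=B_+$ and $F_-=\overline{w_0}B_+$. We write $gB_+\xrightarrow{w}g'B_+$ if $g^{-1}g'\in B_+\overline wB_+$, and call the flags **opposite** if $w=w_0$. If $uv$ is reduced, then $F\xrightarrow{uv}F''$ holds exactly when $F\xrightarrow uF'\xrightarrow vF''$ for some $F'$, which is then unique. For a simple reflection $s$, a flag and its neighbors in position $s$ form a projective line, any two distinct points of which are in position $s$.

The positive braid lifting $w$ is $\mathbf w$, and $\Delta$ is the lift of $w_0$. Since $\Delta\mathbf s=\mathbf s^*\Delta$, a positive braid containing $\Delta$ as a factor can be written $\beta\Delta$ with $\beta$ positive.

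### 2.2. Cluster varieties

A **cluster variety** is an irreducible affine variety $X$ with a mutation class of seeds in $\mathbb C(X)$, such that $\mathbb C[X]$ lies between the cluster algebra and the upper cluster algebra. Frozen variables are inverted. A mutable vertex with no arrows at all is declared frozen, which changes neither algebra. A seed is determined by its cluster, and we identify the two. The **cluster torus** $T_\Sigma$ is the locus where no variable of $\Sigma$ vanishes.

A **partial cluster** $U$ is a set of mutable variables lying in one seed. The open set $X[U]$ on which they are nonzero is again a cluster variety, obtained by freezing $U$. So is $X\times(\mathbb C^*)^k$, with $k$ new frozen variables.

Below, cluster monomials and $g$-vectors involve only the mutable variables.

**Fact 2.1.** Let $\Sigma$ be a seed and $U\subset\Sigma$ a partial cluster.

(a) [CL] A mutable variable outside $\Sigma$ has a nonnegative denominator vector with respect to $\Sigma$.

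(b) [CL] Any two seeds containing $U$ are connected by mutations outside $U$.

(c) [GHKK, NZ] The $c$-vectors are sign-coherent. The $g$-vectors of a cluster are linearly independent, and a cluster monomial is determined by its $g$-vector. If $\Sigma$ is mutated at $k$, the new $j$-th entry of a $g$-vector is a function of its old $j$-th and $k$-th entries.

(d) [CL] Let $\bar g$ denote the $g$-vector with respect to $\Sigma$, with the entries at $U$ deleted. For each seed $\Sigma'$ there is a seed $\Sigma''\supset U$ with the following property: every mutable $a\in\Sigma'$ has $\bar g(a)=\bar g(m)$ for some monomial $m$ in the mutable variables of $\Sigma''\setminus U$.

### 2.3. Standard seeds

We use the sign conventions of [GS2], in which $\operatorname{rot}$ is the cyclic shift of $\mathrm{Conf}_3$ twisted by the central element $\overline{w_0}^{\,2}$. On the underlying flags $(F_0,F_1,F_2)$ it is the ordinary cyclic shift.

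**Fact 2.2** ([GS2]; see also [GK, §5]). Each reduced word $\mathbf i$ of $w_0$ gives a seed $\Sigma_{\mathbf i}$ on $\mathrm{Conf}_3$, with $r(h/2-1)$ mutable vertices and half-Dynkin sides.

(a) These seeds lie in one mutation class, which $\operatorname{rot}$ preserves. Amalgamating them along the two diagonals of a quadrilateral gives mutation equivalent seeds.

(b) The torus of $\Sigma_{\mathbf i}$ is the locus where every flag on the chain of type $\mathbf i$ from $F_1$ to $F_2$ is opposite to $F_0$.

(c) Up to an overall sign, the exchange matrix $\epsilon$ is built as follows. Start with one vertex in each of $r$ rows. On reading a letter $i$, add a vertex $A^+$ after the last vertex $A^-$ of row $i$. Put $\epsilon(A^-,A^+)=1$. For $j\ne i$, add $\mp\frac12\langle\alpha_i,\alpha_j^\vee\rangle$ to $\epsilon(A^\pm,A_j)$, where $A_j$ is the current last vertex of row $j$.

The first and last vertices of the rows form the sides $01$ and $02$. Vertices $E$ of the side $12$ are attached to the rows only through paths $A^+\to E\to A^-$ of equal weight. Row $i$ has vertex weight $d_i$, and $d_v\epsilon(v,w)$ is skew-symmetric. A coordinate in row $i$ has weight $\omega_i$ in the decoration of $F_0$.

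By [IOS], $\mathbb C[\mathrm{Conf}_3]$ is the upper cluster algebra, so $\mathrm{Conf}_3$ is a cluster variety. We use this only in types $D$ and $E_6$.

**Fact 2.3.** If $w_0=-1$, then no standard seed $\Sigma$ shares a mutable variable with $\operatorname{rot}\Sigma$.

Indeed, by [GS2] the cluster Donaldson–Thomas transformation of the triangle is $\operatorname{rot}^{\pm1}$ composed with the diagram automorphism $*$, which is trivial here. Such a transformation takes the mutable variables of any seed to those with $g$-vectors $-e_k$. Independence of the seed is proved in [GS1].

### 2.4. Braid varieties

In this subsection $G$ is simply laced. A **gallery** of type $(i_1,\dots,i_m)$ is a chain of flags with $F_{k-1}\xrightarrow{s_{i_k}}F_k$. Braid moves identify the spaces of galleries for different words of one positive braid, and the identification does not depend on the moves used ([De], [SW]). Let $Y(b)$ be the variety of **closed** galleries of type $b$, those with $F_m=F_0$.

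Call $b$ **good** if $b=\beta\Delta$ with $\beta$ positive and $Y(b)\neq\varnothing$. The Demazure product of $\beta$ is then $w_0$. The **braid variety** $X_\beta$ consists of the galleries of type $\beta$ from $F_+$ to $F_-$. Each closes up uniquely by a gallery of type $\Delta$. So $X_\beta\subset Y(b)$, and $Y(b)=G\times^HX_\beta$.

**Fact 2.4** ([CGGLSS, Theorem 1.1 and §6.4]; see also [CGGSSS, §3]). The variety $X_\beta$ is a cluster variety with the following property. Take any word for $\beta$, of length $m$, and any sequence of intervals growing one step at a time from a point to $[0,m]$. For each interval $[p,q]$, require the position of $(F_p,F_q)$ to be the Demazure product of the letters between them. The resulting locus is a cluster torus.

These are the tori of double inductive weaves. We write $T^L$ for the one given by the intervals $[p,m]$, and $T^R$ for the one given by the intervals $[0,q]$.

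## 3. Key lemmas

The next two lemmas let us follow clusters through geometric operations without computing any quiver.

**Lemma 3.1.** *Let $\Sigma$ be a seed of a cluster variety $X$.*

*(a) The units of $\mathbb C[X]$ are the nonzero multiples of Laurent monomials in the frozen variables. A regular function with no zero on $T_\Sigma$ is a unit times a monomial, with nonnegative exponents, in the mutable variables of $\Sigma$.*

*(b) A mutable variable with no zero on $T_\Sigma$ belongs to $\Sigma$. A partial cluster $U$ is determined by the open set $X[U]$. In particular, a mutable variable is determined by its zero set.*

*Proof.* A function with no zero on $T_\Sigma$ is a multiple of a Laurent monomial. Suppose a mutable variable $a$ occurs in it with negative exponent. Substituting $a=P/a'$, with $P$ the exchange binomial, gives an expression that is not Laurent in the mutated seed. So this cannot happen for a regular function. Applying this to a unit and its inverse finishes (a).

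By (a), a mutable variable is never a unit. If it has no zero on $T_\Sigma$, its denominator vector therefore has a negative entry, and it lies in $\Sigma$ by Fact 2.1(a). Now take $\Sigma\supset U$ and apply (a) to $X[U]$. We find that $U$ is exactly the set of mutable variables with no zero on $X[U]$. ∎

Call an isomorphism of cluster varieties a **cluster isomorphism** if it takes *some* cluster torus onto a cluster torus.

**Lemma 3.2.** *A cluster isomorphism matches the mutable variables of the two varieties bijectively, up to units. The matching preserves clusters and mutations.*

*Proof.* We show that the pair $(X,T_\Sigma)$ determines the mutable variables of $\Sigma$ up to units, and also the adjacent tori. The lemma then follows by induction.

By Lemma 3.1(a), the mutable variables are the irreducible elements in the monoid of regular functions with no zero on $T_\Sigma$. Fix one of them, $a$, and let $V$ be the locus where the others are nonzero. Let $\Lambda$ be the Laurent ring in all variables of $\Sigma$ except $a$. By Lemma 3.1(a), $\Lambda$ is the span of the units of $\mathbb C[V]$.

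Let $aa'=P$ be the exchange relation. We claim that
$$\Lambda\cap a\,\mathbb C[V]=P\Lambda.$$
Certainly $P$ lies in the left side. Conversely, if $f\in\Lambda$ and $f/a$ is regular on $V$, then $fa'/P\in\Lambda[a'^{\pm1}]$, so $P$ divides $f$.

Hence $P$, and with it $a'=P/a$, is determined up to a unit on $V$. The adjacent torus is $V\cap\{a'\ne0\}$. ∎

The group $H$ acts on $X_\beta$ and preserves $T^L$. So it permutes the mutable variables of that seed, up to units. The permutations are trivial because $H$ is divisible. By Lemma 3.2, $H$ then preserves the zero set of every mutable variable $a$. Consequently
$$Z(a)=G\cdot\{a=0\}\subset Y(\beta\Delta)$$
meets $X_\beta$ exactly in $\{a=0\}$, and so determines $a$.

## 4. Main result: the symmetric construction

Here $G$ has type $E_6$, or type $D_n$ with $n\ge5$ odd. Proofs are deferred to Section 5.

### 4.1. Overview

The seed $\Sigma_{\mathbf i}$ comes from walking along one side of the triangle and comparing each flag with the opposite corner. We instead move all three corners at once, in a way that shortens all three sides. Each such step is possible on an open set invariant under rotation. The equations of the sets removed become our coordinates.

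### 4.2. Moves

**Definition 4.1.** An element $y\in W$ is **admissible** if $y^*y$ (equivalently $yy^*$) is reduced. A **move** $y\to y'$ between admissible elements is either

- a **growth**, where $y'=ys$ is reduced, or
- a **shift**, where $y=zs$ and $y'=s^*z$ are both reduced.

Here $s$ is a simple reflection. A **chain** is a sequence of moves starting at the identity $e$.

Put $w=y^{-1}w_0$ and $w'=y'^{-1}w_0$, and let
$$\operatorname{Tr}(y)=Y(\mathbf w^3)=\{(F_k)_{k\in\mathbb Z/3}: F_k\xrightarrow{w}F_{k+1}\}.$$
Each move gives a map from an open subset of $\operatorname{Tr}(y)$ to $\operatorname{Tr}(y')$.

*Growth.* The product $s^*ys$ is part of $y'^*y'$, so it is reduced. With $v=(s^*ys)^{-1}w_0$, the products $w=svs$ and $w'=vs$ are therefore reduced. Subdivide the sides as
$$F_k\xrightarrow{s}F_k^+\xrightarrow{v}F_{k+1}^-\xrightarrow{s}F_{k+1}.$$
The map is $(F_k)\mapsto(F_k^+)$. It is defined where $F_k^-\ne F_k^+$ for all three $k$.

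*Shift.* The product $s^*zs$ is part of $y^*y$. With $v=(s^*zs)^{-1}w_0$, the products $w=vs$ and $w'=sv$ are reduced. Subdivide the sides as $F_k\xrightarrow vF_{k+1}^-\xrightarrow sF_{k+1}$. The map is $(F_k)\mapsto(F_k^-)$, and is defined everywhere.

Both maps commute with $\operatorname{rot}$. Given a chain, let $\Omega\subset\mathrm{Conf}_3$ be the set of configurations on whose underlying flags the composite of all its maps is defined. Then $\operatorname{rot}\Omega=\Omega$.

### 4.3. The chains

**Type $E_6$.** Number the nodes $1,3,4,5,6$ along the long path, with $2$ attached to $4$. Then $*$ exchanges $1\leftrightarrow6$ and $3\leftrightarrow5$. The chain consists of twelve growths, by the letters
$$1,3,4,2,5,4,3,1,3,4,2,4.$$
Put $J=\varnothing$.

**Type $D_n$, $n$ odd.** Number the nodes $1',1,2,\dots,n-1$, with $1'$ and $1$ both attached to $2$. Then $*$ exchanges $1\leftrightarrow1'$. First grow by the letters $1,2,\dots,n-1$. Then, for $q=1,\dots,n-3$ in turn, make a growth followed by a shift:
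$$y\to ys_q\to s_q^*y.$$
Put $J=\{1',1,\dots,n-4\}$, a diagram of type $D_{n-3}$.

In both cases $w_J$ is the longest element of $W_J$, and $\Delta_J$ is its lift.

**Lemma 4.2.** *These sequences are chains. For the last element $y$, the product $yy^*y\,w_J$ is reduced and equals $w_0$.*

**Proposition 4.3.** *For these chains, $\Omega=\mathrm{Conf}_3[U]$ for a partial cluster $U$ with $\operatorname{rot}U=U$.*

**Proposition 4.4.** *In types $E_6$ and $D_5$, the set $U$ contains all the mutable variables of a seed.*

*In type $D_n$ with $n\ge7$ odd, the mutable variables of $\mathrm{Conf}_3[U]$ correspond bijectively to those of $\mathrm{Conf}_3$ for $D_{n-3}$. The correspondence preserves clusters and mutations, and commutes with $\operatorname{rot}$.*

We take for our coordinates any seed containing $U$. The next lemma supplies the rest of the structure.

**Lemma 4.5.** *In simply laced types, every standard seed has half-Dynkin sides.*

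## 5. Proof of Theorem 1.1 for simple $G$

### 5.1. Overview

A standard seed with half-Dynkin sides gives a Fock–Goncharov coordinate structure. Its variables define $\mathcal M$, and Fact 2.2(a) gives $\mu_{\rm rot}$. Interior mutations commute with amalgamation. So $\mu_{\rm flip}$ is obtained by mutating both triangles to $\Sigma_{\mathbf i}$, flipping by Fact 2.2(a), and mutating the two new triangles back.

*Proof of Theorem 1.1 for simple $G$.* There are four cases.

- In type $A_n$, use the seed of [FG1].
- If $w_0=-1$, there are only $\nu(G)$ mutable vertices, so any $\Sigma_{\mathbf i}$ gives (a). Fact 2.3 gives (b).
- In types $D_5$ and $E_6$, Propositions 4.3 and 4.4 give a seed fixed by $\operatorname{rot}$, and Lemma 4.5 applies to it.
- In type $D_n$ with $n\ge7$ odd, take a seed $\Sigma\supset U$ and apply Lemma 4.5. The seed $\operatorname{rot}\Sigma$ also contains $U$, so by Fact 2.1(b) it is reached by mutations outside $U$. By Proposition 4.4 there are $(n-3)(n-5)$ mutable vertices outside $U$. This proves (a), and (b) follows from Lemma 5.3 below. ∎

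### 5.2. Verifying the chains

*Proof of Lemma 4.2 in type $E_6$.* Start from $(p_1,p_3,p_4,p_5,p_6;p_2)=(1,1,1,1,1;1)$. On reading a letter $i$, record $p_i$, add it to the entries of the neighboring nodes, and negate $p_i$. The number recorded at the $k$-th letter is the height of $s_{i_1}\cdots s_{i_{k-1}}\alpha_{i_k}$. So a word is reduced exactly when all recorded numbers are positive.

Reading $y$ records $1,2,3,4,4,5,6,7,1,2,3,1$. Let $y_k$ be the prefix of length $k$. The table gives the position after $y_k$, and the numbers recorded on continuing with $y_k^*$.

| $k$ | position after $y_k$ | recorded along $y_k^*$ |
|---|---|---|
| 1 | $(-1,2,1,1,1;1)$ | 1 |
| 2 | $(1,-2,3,1,1;1)$ | 1, 2 |
| 3 | $(1,1,-3,4,1;4)$ | 1, 5, 2 |
| 4 | $(1,1,1,4,1;-4)$ | 1, 5, 6, 2 |
| 5 | $(1,1,5,-4,5;-4)$ | 5, 1, 6, 2, 7 |
| 6 | $(1,6,-5,1,5;1)$ | 5, 6, 1, 2, 7, 8 |
| 7 | $(7,-6,1,1,5;1)$ | 5, 6, 7, 8, 1, 2, 3 |
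| 8 | $(-7,1,1,1,5;1)$ | 5, 6, 7, 8, 8, 9, 10, 11 |
| 9 | $(-6,-1,2,1,5;1)$ | 5, 6, 8, 9, 7, 8, 10, 11, 1 |
| 10 | $(-6,1,-2,3,5;3)$ | 5, 8, 6, 9, 7, 10, 8, 11, 3, 1 |
| 11 | $(-6,1,1,3,5;-3)$ | 5, 8, 9, 6, 10, 7, 8, 11, 3, 4, 5 |
| 12 | $(-6,2,-1,4,5;-2)$ | 5, 9, 8, 6, 10, 8, 7, 11, 4, 3, 5, 2 |

So every $y_k$ is admissible. After $yy^*$ the position is $(4,3,-2,1,-7;-3)$. Reading $y$ once more records $4,7,5,2,6,3,1,4,3,1,2,1$. Hence $yy^*y$ is reduced of length $36$, and equals $w_0$. ∎

*Proof of Lemma 4.2 in type $D_n$.* Take the positive roots $e_j\pm e_i$ for $i<j$. Let $s_j$ exchange $e_j$ and $e_{j+1}$, and let $t$ change the sign of $e_1$. Then $s_{1'}=ts_1t$, $w_0=-t$ and $y^*=tyt$. For any signed permutation, let $\ell$ count the positive roots it makes negative. Multiplication by $t$ does not change $\ell$.

For $0\le q<p\le n-1$, put
$$c=c_{q,p}=s_q\cdots s_1\,t\,s_1\cdots s_p,\qquad y_{q,p}=tc_{q,p}.$$
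Then $c$ acts by $e_{q+1}\mapsto e_{q+2}\mapsto\dots\mapsto e_{p+1}\mapsto-e_{q+1}$ and fixes the other $e_j$.

Let $1\le m\le p-q+1$. The power $c^m$ sends the top $m$ vectors of this cycle to $-e_{q+1},\dots,-e_{q+m}$, and raises the other indices of the cycle by $m$. It can make $e_j\pm e_i$ negative only if $e_j$ is one of the top $m$. In that case both roots become negative if $i\le q$ or if $e_i$ is also one of the top $m$. Otherwise exactly one does. Therefore
$$\ell(c^m)=2mq+m(m-1)+m(p+1-q-m)=m(p+q).$$

For $y=y_{q,p}$ we have $y^*y=c^2$ and $yy^*y=tc^3$. So $y$ is admissible, and $yy^*y$ is reduced when $p-q\ge2$.

The sequence passes through $y_{0,1},\dots,y_{0,n-1}$, and then through $y_q:=y_{q,n-1}=s_q^*y_{q-1}$. The intermediate element $y_{q-1}s_q$ is admissible because $y_{q-1}^*s_q^*\,y_{q-1}s_q$ is part of the reduced product $y_q^*y_qy_q^*$.

At the end $q=n-3$ and $p=n-1$, so $c^3$ negates the last three coordinates. Since $n-3$ is even, $w_J$ negates the others. Thus $yy^*y\,w_J=-t=w_0$, and the lengths add up to $3(2n-4)+(n-3)(n-4)=n(n-1)$. ∎

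### 5.3. Moves freeze cluster variables

Let $\beta\Delta$ and $\beta'\Delta$ be good. Let $f:O\to Y(\beta'\Delta)$ be a $G$-equivariant map on a $G$-stable open set $O\subset Y(\beta\Delta)$. Call $f$ a **reduction** if

- $O\cap X_\beta=X_\beta[U]$ for a partial cluster $U$, and
- there is a cluster isomorphism $\phi:X_\beta[U]\to X_{\beta'}\times(\mathbb C^*)^k$ with $f(\xi)\in G\cdot\mathrm{pr}_1\phi(\xi)$ for all $\xi\in X_\beta[U]$.

If $\phi$ matches $a$ with $a'$, then
$$Z(a)\cap O=f^{-1}Z(a').\tag{1}$$
By (1) and Lemma 3.2, a composite of reductions is a reduction on its domain of definition.

**Lemma 5.1.** *Let $\beta$ be positive and $\mathbf s_i\beta\Delta$ good. Moving the base point one step forward is a reduction $Y(\mathbf s_i\beta\Delta)\to Y(\beta\Delta\mathbf s_i)$. So is its inverse.*

*Proof.* This is the cyclic rotation of [CGGLSS]; we include the argument. Note that $\beta\Delta\mathbf s_i=\beta\mathbf s_i^*\Delta$.

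Let $(F_0,\dots,F_m)\in X_{\mathbf s_i\beta}$. Then $F_1=gF_+$, where $g=x_i(z)\overline{s_i}$ for a unique $z\in\mathbb C$. The closing gallery can be taken to begin with $F_m\xrightarrow{s_i^*}F_{m+1}=\overline{s_i}F_-$. The element $g^{-1}$ sends $F_1$ to $F_+$ and $F_{m+1}$ to $F_-$. So we may put
$$\phi(F_0,\dots,F_m)=g^{-1}(F_1,\dots,F_{m+1})\in X_{\beta\mathbf s_i^*}.$$

As $z$ varies, $g^{-1}F_-$ parametrizes the affine line of flags in position $s_i^*$ to $F_-$. Hence $z$ can be recovered from the image, and $\phi$ is an isomorphism.

The torus $T^L$ is cut out by the conditions on $[p,m]$ with $p\ge1$. These intervals, followed by $[1,m+1]$, define a cluster torus of the target. The conditions on $[0,m]$ and $[1,m+1]$ are automatic, so $\phi$ matches the two tori. ∎

Now let $\beta\Delta$ be good, and write it with last letter $i$. A closed gallery of type $\mathbf s_i\beta\Delta$ then passes its base point as $F_{-1}\xrightarrow{s_i}F_0\xrightarrow{s_i}F_1$. Where $F_{-1}\ne F_1$, we may delete $F_0$ and take $F_1$ as the base point. Call this map **contraction**. It is onto $Y(\beta\Delta)$, since any third point of the line can serve as $F_0$. In particular, $\mathbf s_i\beta\Delta$ is good.

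**Lemma 5.2.** *Contraction is a reduction.*

*Proof.* On $X_{\mathbf s_i\beta}$ we have $F_{-1}=\overline{s_i}F_+$ and $F_1=x_i(z)\overline{s_i}F_+$. So the domain is $\{z\ne0\}$. This is also the locus where $F_1$ is opposite to $F_-$, and it contains $T^L$ because $\beta$ has Demazure product $w_0$. By Lemma 3.1(a), it equals $X_{\mathbf s_i\beta}[U]$ for a subset $U$ of the cluster of $T^L$.

On this locus $F_1=x_{-i}(1/z)F_+$. Hence
$$\phi(F_0,\dots,F_m)=\bigl(x_{-i}(-1/z)\cdot(F_1,\dots,F_m),\ z\bigr)$$
is an isomorphism onto $X_\beta\times\mathbb C^*$. It takes $T^L$ to $T^L\times\mathbb C^*$. ∎

*Proof of Proposition 4.3.* Since $\mathbf w=\mathbf y^{-1}\Delta$, we have
$$\mathbf w^2=(\mathbf y^*\mathbf y)^{-1}\Delta^2,\qquad \mathbf w^3=(\mathbf y\mathbf y^*\mathbf y)^{-1}\Delta^3.$$
So $\mathbf w^2$ contains $\Delta$ whenever $y$ is admissible. At the end of the chain, Lemma 4.2 gives
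$$\mathbf w^3=\Delta_J\Delta^2.\tag{2}$$
This braid is good, since any two flags have a common opposite. Contractions and changes of base point are surjective, so all varieties below are nonempty.

The map of a shift is the inverse of the map of Lemma 5.1 for $\mathbf w'^3=\mathbf s\cdot\mathbf v\mathbf w'^2$. Hence it is a reduction.

For a growth, $\mathbf w=\mathbf s\mathbf v\mathbf s=\mathbf s\mathbf w'$. Consider the sequence
$$\mathbf w\mathbf w\mathbf w\ \to\ \mathbf w'\mathbf w\mathbf w\ \rightsquigarrow\ \mathbf w\mathbf w\mathbf w'\ \to\ \mathbf w'\mathbf w\mathbf w'\ \rightsquigarrow\ \mathbf w\mathbf w'\mathbf w'\ \to\ \mathbf w'\mathbf w'\mathbf w'.$$
Here $\to$ is contraction, and $\rightsquigarrow$ moves the base point past the first factor, one letter at a time.

Each of $\mathbf w\mathbf w$, $\mathbf w'\mathbf w'$ and $\mathbf w\mathbf w'=\mathbf s\mathbf w'\mathbf w'$ contains $\Delta$. So every braid in the sequence is good, and each $\rightsquigarrow$ leaves a copy of $\Delta$ untouched. By Lemmas 5.1 and 5.2, the composite is a reduction. It deletes $F_0,F_1,F_2$ in turn, under the three conditions $F_k^-\ne F_k^+$. One more $\rightsquigarrow$ returns the base point to $F_0^+$ and yields exactly the growth map.

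Thus the whole chain gives a reduction $f:O\to\operatorname{Tr}(y)$, where $O\subset Y(\Delta^3)$ is stable under $\operatorname{rot}$ and $f$ commutes with $\operatorname{rot}$.

It remains to pass to $\mathrm{Conf}_3$. Normalize a configuration so that its first decorated flag is $N_+$ and $F_2=F_-$. The other two decorated flags are then uniquely $uh_1N_+$ and $\overline{w_0}h_2N_+$, with $u$ in the opposite unipotent group and $h_1,h_2\in H$. This gives
$$\mathrm{Conf}_3\cong X_{\Delta^2}\times H^2.\tag{3}$$
By Fact 2.2(b), the torus of $\Sigma_{\mathbf i}$ goes to $T^R\times H^2$, so (3) is a cluster isomorphism. Hence $\Omega=\mathrm{Conf}_3[U]$ for a partial cluster $U$.

Finally, $\operatorname{rot}U$ is a partial cluster defining the same open set. So $\operatorname{rot}U=U$ by Lemma 3.1(b). ∎

### 5.4. The end of the chain

*Proof of Proposition 4.4.* By (2) and (3), $\mathrm{Conf}_3[U]$ is cluster isomorphic to the product of $X_{\Delta_J\Delta}$ and a torus.

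Let $G_J$ be the derived group of the Levi subgroup of type $J$, and identify its flag variety with $G_JF_+$. A flag $F\in G_JF_+$ is opposite to $F_-$ exactly when it lies in the big cell for $G_J$, that is, when $F\xrightarrow{w_J}\overline{w_J}F_+$. Hence
$$X_{\Delta_J\Delta}=\{F:\ F_+\xrightarrow{w_J}F\xrightarrow{w_J}\overline{w_J}F_+\}.\tag{4}$$
This is a point for $E_6$, and $(\mathbb C^*)^2$ for $D_5$. In both cases every $F_p$ with $p\le\ell(w_J)$ is opposite to $F_-$, so the variety equals its torus $T^L$. It therefore has no mutable variables, which proves the first claim.

Let $n\ge7$. The right side of (4) is the braid variety $X_{\Delta_J^2}$ of $G_J$. Applying the same criterion to each flag between $F_+$ and $F$ shows that the two tori $T^L$ agree. So (4) is a cluster isomorphism. Together with (3) for $G_J$, it gives the required bijection. We must show that the bijection commutes with $\operatorname{rot}$.

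In the notation of Section 5.2, $w=y^{-1}w_0=-c^{-1}$. Write $w=w_Ju$. Then $u$ fixes $e_1,\dots,e_{n-3}$ and has order $3$. Since $u$ fixes the simple roots of $J$, both products $w_Ju=uw_J$ are reduced.

Lift $u$ to an element $\dot u$ of the subgroup $\mathrm{Spin}_6$ belonging to the last three coordinates. Then $\dot u$ commutes with $G_J$. For every $C\in G_JF_+$ we therefore have $C\xrightarrow u\dot uC$ and $\dot u^3C=C$. On triples of pairwise opposite flags of $G_J$, define
$$\iota(C_0,C_1,C_2)=(C_0,\ \dot uC_1,\ \dot u^2C_2)\in\operatorname{Tr}(y).$$
This map is $G_J$-equivariant. It commutes with $\operatorname{rot}$ up to the action of $G$, because
$$(\dot u^2C_2,\ C_0,\ \dot uC_1)=\dot u^2\cdot\iota(C_2,C_0,C_1).$$

We claim that $\iota$ induces the identification (4). For a closed gallery of type $\Delta_J\Delta^2$, let $\pi$ be the triple of flags reached after the initial segments $1$, $\Delta_J$ and $\Delta_J^2$. The map $\pi$ is $G$-equivariant, and on $X_{\Delta_J\Delta}$ it is $\pi(F)=(F_+,F,\overline{w_J}F_+)$. The gallery $\iota(C_0,C_1,C_2)$ begins
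$$C_0\xrightarrow{w_J}C_1\xrightarrow{u}\dot uC_1\xrightarrow{w_J}\dot uC_2,$$
and the last two steps can be rewritten as $C_1\xrightarrow{w_J}C_2\xrightarrow u\dot uC_2$. Hence $\pi\circ\iota$ is the identity.

Now write $\iota(F_+,F,\overline{w_J}F_+)=g\cdot F'$ with $g\in G$ and $F'\in X_{\Delta_J\Delta}$. Applying $\pi$ shows that $g$ fixes $F_+$ and $\overline{w_J}F_+$, and sends the flag $F'$ to $F$. So $g$ lies in $H$ times the unipotent radical of the parabolic subgroup of type $J$. That radical acts trivially on $G_JF_+$, so $F\in HF'$. Thus $\iota(F_+,F,\overline{w_J}F_+)$ lies in the $G$-orbit of the point $F$ of $X_{\Delta_J\Delta}$, as claimed.

Let $a\leftrightarrow a'\leftrightarrow a''$ be corresponding variables of $\mathrm{Conf}_3[U]$, of $X_{\Delta_J\Delta}$, and of $\mathrm{Conf}_3$ for $G_J$. By (1) and the claim,
$$Z(a)\cap O=f^{-1}Z(a'),\qquad Z(a'')=\iota^{-1}Z(a').$$
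On $G$-stable subsets of $\operatorname{Tr}(y)$, both $f^{-1}$ and $\iota^{-1}$ are injective and commute with $\operatorname{rot}$. Variables are determined by their zero sets, so the bijection commutes with $\operatorname{rot}$. ∎

### 5.5. The sides

*Proof of Lemma 4.5.* Since $\operatorname{rot}$ preserves the set of standard seeds, it suffices to treat the side $01$. Let $v$ and $v'$ be its vertices in rows $i$ and $j$. Choose a word $\mathbf i$ beginning with $i$. By Fact 2.2(c), the numbers $n_k=\epsilon_{\mathbf i}(v,k)$ are nonnegative for all mutable $k$.

Attach principal coefficients at $\Sigma_{\mathbf i}$ to the subquiver on the mutable vertices and $v'$. In a later seed, let $c(k,l)$ be the $k$-th entry of the $c$-vector of $l$. We never mutate at $v'$, so $c(v',v')=1$ throughout. Sign-coherence then gives $c(k,v')\ge0$ for all $k$.

We claim that in every seed, for all mutable $l$,
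$$\epsilon(v,l)=\sum_k n_k\,c(k,l),\qquad \epsilon(v,v')=\epsilon_{\mathbf i}(v,v')+\sum_kn_k\,c(k,v'),$$
with sums over mutable $k$. This holds at $\Sigma_{\mathbf i}$. It is preserved by mutation at $l$, because sign-coherence gives $\max(0,\pm\epsilon(v,l))=\sum_k n_k\max(0,\pm c(k,l))$.

Therefore $\epsilon(v,v')\ge\epsilon_{\mathbf i}(v,v')\ge-\frac12|\langle\alpha_i,\alpha_j^\vee\rangle|$ in every standard seed. Exchanging $i$ and $j$ gives $|\epsilon(v,v')|\le\frac12|\langle\alpha_i,\alpha_j^\vee\rangle|$. Mutation changes $\epsilon(v,v')$ by integers. So it equals $\pm\frac12$ for adjacent nodes, and $0$ otherwise. ∎

### 5.6. Optimality

**Lemma 5.3.** *Let $G$ have type $D_n$ with $n\ge7$ odd. Any standard seed $\Sigma'$ shares at most $|U|$ mutable variables with $\operatorname{rot}\Sigma'$.*

*Proof.* Fix a seed $\Sigma\supset U$ and define $\bar g$ as in Fact 2.1(d). For a cluster monomial of $\mathrm{Conf}_3[U]$, the vector $\bar g$ is its $g$-vector in that cluster variety. So by Fact 2.1(c) and (d), each mutable variable $a$ of $\mathrm{Conf}_3$ determines a unique cluster monomial $p(a)$ of $\mathrm{Conf}_3[U]$ with
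$$\bar g(p(a))=\bar g(a).$$
By Fact 2.1(b) and (c), this equation remains true if $\Sigma$ is replaced by any other seed containing $U$, such as $\operatorname{rot}\Sigma$. Hence $p(\operatorname{rot}a)=\operatorname{rot}p(a)$.

Suppose that $a$ and $\operatorname{rot}a$ both lie in $\Sigma'$. By Fact 2.1(d), $p(a)$ and $\operatorname{rot}p(a)$ are monomials in a single seed $\Sigma''$ of $\mathrm{Conf}_3[U]$. If a variable $b$ occurred in $p(a)$, then $\operatorname{rot}b$ would lie in $\Sigma''$ by Lemma 3.1(b), and also in $\operatorname{rot}\Sigma''$. By Proposition 4.4 this contradicts Fact 2.3 for $D_{n-3}$, where $w_0=-1$.

So $p(a)=1$, and the $g$-vector of $a$ is supported on $U$. The $g$-vectors of $\Sigma'$ are linearly independent, so there are at most $|U|$ such variables $a$. ∎

## 6. Proof of Theorem 1.1 for semisimple $G$

A standard seed for a product is a disjoint union of standard seeds for the factors. The rotation and the flip act on each factor separately. So both the construction and the lower bound add over the factors.

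For centerless $G$ we use the $\mathcal X$-coordinates of the same quivers, with the same mutation sequences. Every standard seed is obtained from $\Sigma_{\mathbf i}$ by mutations, so the coordinates are defined over $\mathbb Q$. ∎

Corollary 1.2 follows, since $\nu$ vanishes on exactly the simple types listed there.

## 7. Proof of Theorem 1.3

To a seed with variables $A_v$, attach the element
$$\mathcal W=\tfrac12\sum_{v,w}d_v\,\epsilon(v,w)\,A_v\wedge A_w$$
of the exterior square of the multiplicative group of rational functions, tensored with $\mathbb Q$. It is additive under amalgamation. By [FG2, §6], mutation at $k$ changes it by $\pm d_k\,X_k\wedge(1+X_k)$, where $X_k=\prod_wA_w^{\epsilon(k,w)}$.

We restrict everything to the principal $\mathrm{SL}_2$. It induces a map $\mathbb C^2\setminus0\to G/N_+$, under which scaling by $t$ becomes the action of $2\rho^\vee(t)$. Let $p_{ij}$ be the Plücker coordinates of four vectors, and put
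$$z=\frac{p_{01}p_{23}}{p_{12}p_{03}},\qquad 1+z=\frac{p_{02}p_{13}}{p_{12}p_{03}}.$$
For $z>0$ the four flags form a positive configuration [FG1]. So no cluster variable restricts to zero. Each $X_k$ is independent of the decorations, so it restricts to a rational function of $z$, positive for $z>0$.

*Step 1: one triangle.* We work modulo multiplicative constants. By homogeneity, each cluster variable of the triangle $012$ restricts to a monomial in $p_{01},p_{12},p_{20}$, and each $X_k$ restricts to a positive constant. So the restriction of $\mathcal W$ is the same for all standard seeds. It is therefore invariant under rotation, and equals $c\,\tau_{012}$ for some $c\in\mathbb Q$, where
$$\tau_{ijk}=p_{ij}\wedge p_{jk}+p_{jk}\wedge p_{ki}+p_{ki}\wedge p_{ij}.$$

To find $c$, let $\deg_i$ be the degree in the $i$-th vector, and apply the functional
$$f\wedge g\mapsto\deg_0f\,\deg_1g-\deg_0g\,\deg_1f.$$
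It sends $\tau_{012}$ to $1$. We evaluate it on $\Sigma_{\mathbf i}$ using Fact 2.2(c). The terms $E\wedge E'$ and $E\wedge(A^+/A^-)$ coming from the side $12$ give zero. A letter $i$ contributes
$$d_i\Bigl(A^-\wedge A^++\tfrac12\sum_{j\ne i}\langle\alpha_i,\alpha_j^\vee\rangle\,A_j\wedge\frac{A^+}{A^-}\Bigr).$$
Row $j$ has $\deg_0=m_j$, and $\frac12\langle\alpha_i,2\rho^\vee\rangle=1$. So this contribution is sent to $d_i(\deg_1A^+-\deg_1A^-)$. Along row $i$, the value of $\deg_1$ starts at $m_i$ and ends at $0$. The sum telescopes, and $|c|=\kappa(G)$.

*Step 2: the flip.* Expanding both sides shows that, modulo constants,
$$\tau_{012}+\tau_{023}-\tau_{123}-\tau_{013}=(1+z)\wedge z.$$
Let $k$ run over the steps of a sequence realizing the flip. By Step 1, for suitable signs,
$$\sum_k\pm d_k\,X_k\wedge(1+X_k)-\kappa(G)\,z\wedge(1+z)\tag{5}$$
is a rational combination of terms $\lambda\wedge g$ with $\lambda\in\mathbb C^*$ and $g\in\mathbb C(z)^*$.

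*Step 3: volume.* The Bloch–Wigner dilogarithm $\mathcal D$ is continuous on $\mathbb{CP}^1$ and vanishes on the real line. Its absolute value is greatest at $e^{i\pi/3}$. The form $d\mathcal D(-X)$ is the image of $X\wedge(1+X)$ under
$$f\wedge g\mapsto\log|f|\,d\arg g-\log|g|\,d\arg f.$$
With the signs of (5), put
$$V(z)=\sum_k\pm d_k\,\mathcal D(-X_k(z))-\kappa(G)\,\mathcal D(-z).$$
By Step 2, $dV$ is a real linear combination of forms $d\arg g$. So $V$ is harmonic outside a finite set. It is bounded, hence constant, and it vanishes for $z>0$. Evaluating at $z=-e^{i\pi/3}$ gives
$$\kappa(G)\max|\mathcal D|\le\sum_kd_k\max|\mathcal D|.\qquad∎$$

## 8. Examples

Nothing above depends on this section.

### 8.1. $A_2$

The moves of Section 4 make sense in this type too. A flag is a point on a line $L_k\subset\mathbb P^2$. The chain $e\to s_1$ already has $yy^*y=w_0$. The flags $F_k^\pm$ have the points $L_k\cap L_{k\pm1}$. All three conditions $F_k^-\ne F_k^+$ say that the lines are not concurrent. They produce a single rotation-invariant coordinate, the determinant of the three lines.

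### 8.2. $D_5$

We record the outcome of running the construction by hand, and omit the computation. For $i\in\mathbb Z/3$, the $i$-th decorated flag gives isotropic multivectors $f^i_k\in\bigwedge^k\mathbb C^{10}$ for $k=1,2,3$. It also gives pure spinors $\psi^i$ and $\chi^i$, of weights $\omega_{1'}$ and $\omega_1$. Put $f_0^i=1$, and let $v^i\in\mathbb C^{10}$ be the vector obtained by pairing $\psi^{i+1}$ with $\psi^{i-1}$.

The frozen coordinates are $A_k^i=\langle f_k^i,f_k^{i+1}\rangle$ and $\langle\chi^i,\psi^{i\pm1}\rangle$. Up to constants, the fifteen interior coordinates are
$$P_k^i=\langle f_k^i,\ f_{k-1}^{i+1}\wedge v^i\rangle\quad(k=1,2,3),$$
$$R^i=\langle f_2^i\wedge v^{i+1},\ f_2^{i+1}\wedge v^i\rangle,\qquad S^i=\langle\psi^{i+1},\ f_3^i\cdot\psi^{i-1}\rangle,$$
where the dot is Clifford multiplication. The quiver is encoded by the $\mathcal X$-coordinates
$$X(P_1^i)=\frac{P_2^iP_2^{i-1}}{R^{i-1}A_1^i},\qquad X(P_2^i)=\frac{R^iA_1^i}{P_1^iP_1^{i+1}A_2^i},\qquad X(P_3^i)=\frac{S^iS^{i+1}A_2^i}{R^iA_3^i},$$
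$$X(R^i)=\frac{P_1^{i+1}P_3^iR^{i-1}}{P_2^iS^iR^{i+1}},\qquad X(S^i)=\frac{R^iA_3^{i-1}\langle\chi^i,\psi^{i+1}\rangle}{P_3^iP_3^{i-1}\langle\chi^i,\psi^{i-1}\rangle}.$$
The rotation acts by shifting the superscript $i$.

## References

[BM] M. Broué, J. Michel, *Sur certains éléments réguliers des groupes de Weyl et les variétés de Deligne–Lusztig associées*, Progr. Math. 141 (1997).

[CGGLSS] R. Casals, E. Gorsky, M. Gorsky, I. Le, L. Shen, J. Simental, *Cluster structures on braid varieties*, J. Amer. Math. Soc. 38 (2025); arXiv:2207.11607.

[CGGSSS] R. Casals, P. Galashin, M. Gorsky, L. Shen, M. Sherman-Bennett, J. Simental, *Comparing cluster algebras on braid varieties*, arXiv:2508.03816.

[CGHW] V. Chen, P. Galloway, J. Hughes, L. Wei, *Exact Lagrangian fillings of twist-spun torus links*, arXiv:2509.19095.

[CL] P. Cao, F. Li, *The enough g-pairs property and denominator vectors of cluster algebras*, Math. Ann. 377 (2020); arXiv:1803.05281.

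[CZ] R. Casals, E. Zaslow, *Legendrian weaves*, Geom. Topol. 26 (2022).

[De] P. Deligne, *Action du groupe des tresses sur une catégorie*, Invent. Math. 128 (1997).

[DL] P. Deligne, G. Lusztig, *Representations of reductive groups over finite fields*, Ann. of Math. 103 (1976).

[FG1] V. Fock, A. Goncharov, *Moduli spaces of local systems and higher Teichmüller theory*, Publ. Math. IHÉS 103 (2006).

[FG2] V. Fock, A. Goncharov, *Cluster ensembles, quantization and the dilogarithm*, Ann. Sci. Éc. Norm. Supér. 42 (2009).

[GHKK] M. Gross, P. Hacking, S. Keel, M. Kontsevich, *Canonical bases for cluster algebras*, J. Amer. Math. Soc. 31 (2018).

[Gi] S. Gilles, *Fock–Goncharov coordinates for semisimple Lie groups*, arXiv:2104.04941.

[GK] A. Goncharov, O. Kislinskyi, *Cluster construction of the second motivic Chern class*, arXiv:2105.06426.

[GS1] A. Goncharov, L. Shen, *Donaldson–Thomas transformations of moduli spaces of G-local systems*, Adv. Math. 327 (2018).

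[GS2] A. Goncharov, L. Shen, *Quantum geometry of moduli spaces of local systems and representation theory*, arXiv:1904.10491.

[GTZ] S. Garoufalidis, D. Thurston, C. Zickert, *The complex volume of SL(n,ℂ)-representations of 3-manifolds*, Duke Math. J. 164 (2015).

[IOS] T. Ishibashi, H. Oya, L. Shen, *𝒜 = 𝒰 for cluster algebras from moduli spaces of G-local systems*, Adv. Math. 431 (2023); arXiv:2202.03168.

[Is] T. Ishibashi, *Fixed point theorem for cluster modular groups*, arXiv:2603.14338.

[Le] I. Le, *Cluster structures on higher Teichmüller spaces for classical groups*, Forum Math. Sigma 7 (2019).

[Mi] Y. Mizuno, *Rotation fixed points of undecorated braid varieties and fusion rings of affine Lie algebras*, arXiv:2610.02034.

[NZ] T. Nakanishi, A. Zelevinsky, *On tropical dualities in cluster algebras*, Contemp. Math. 565 (2012).

[PTZ] A. Pasquali, E. Thörnblad, J. Zimmermann, *Existence of symmetric maximal noncrossing collections of k-element sets*, J. Algebraic Combin. 52 (2020).

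[STT] D. Sleator, R. Tarjan, W. Thurston, *Rotation distance, triangulations, and hyperbolic geometry*, J. Amer. Math. Soc. 1 (1988).

[SW] L. Shen, D. Weng, *Cluster structures on double Bott–Samelson cells*, Forum Math. Sigma 9 (2021).

[Zi] C. Zickert, *Fock–Goncharov coordinates for rank two Lie groups*, arXiv:1605.08297.
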